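\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Rk}[equation]{Remark}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}

\title{Spectral Morse indices and Betti numbers of $\G$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Mayther's theorems on the spectral Morse indices $\mu_3$ and $\mu_4$ of the Hitchin functionals: the indices exist for every torsion-free $\G$-structure on a closed orbifold, and on Joyce orbifolds they are explicit averages of traces. The proof rests on a dimension count in each eigenspace of the Hodge Laplacian. It shows, more generally, that $\mu_3=2b^1-b^2-1$ and $\mu_4=b^2-b^3+2$ for every such structure. In particular, both invariants are topological.
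\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented 7-orbifold. A $\G$ 3-form on $M$ is a 3-form $\phi$ which, at every point of every orbifold chart, can be written in some oriented coframe as:
\[
\theta^{123}+\theta^{145}+\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356}.
\]
It determines a metric, a Hodge star $*$ and a $\G$ 4-form $\psi=*\phi$, and it can be recovered from $\psi$ and the orientation. The structure is torsion-free when $\phi$ and $\psi$ are both closed. Total volume defines the Hitchin functional $\mathcal H_3$ on the $\G$ 3-forms in a fixed de Rham class, and likewise $\mathcal H_4$ on $\G$ 4-forms. The critical points of either functional are the torsion-free structures \cite{H1,H2}.

The Hessians at these critical points have infinitely many negative eigenvalues. Mayther \cite{M} counts them by $\zeta$-regularisation and calls the results the spectral Morse indices $\mu_3(\phi)$ and $\mu_4(\psi)$; see Definition \ref{def}. The first theorem of \cite{M} states that these are well-defined, scale-invariant, smooth real functions on the moduli space $\mathcal G_2^{TF}(M)$ of torsion-free $\G$-structures. All of this is contained in the following stronger result, where $b^k=\dim H^k_{\mathrm{dR}}(M)$.

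\begin{Thm}[See \S\ref{sec-betti}]\label{A}
For every torsion-free $\G$-structure on $M$, both spectral Morse indices are well-defined, and:
\[
\mu_3(\phi)=2b^1-b^2-1,\qquad \mu_4(\psi)=b^2-b^3+2.
\]
Hence they are unchanged by diffeomorphisms and rescalings, and define constant (in particular, smooth) functions on $\mathcal G_2^{TF}(M)$.
\end{Thm}

The second theorem of \cite{M} concerns Joyce orbifolds. These are the quotients $M_\Gamma=\Gamma\backslash\T^7$ which carry a torsion-free $\G$-structure, where $\T^7=\R^7/\Z^7$ and $\Gamma\subset\mathrm{SL}(7;\Z)\ltimes\T^7$ is a finite group of maps $x\mapsto Ax+a$. For $A\in\operatorname{End}(\R^7)$, put:
\begin{align*}
\Tr^{\mathrm{SU}(3)}_8(A)&=\frac{\Tr(A)^2-\Tr(A^2)}{2}-2\Tr(A)+1,\\
\Tr^{\mathrm{SU}(3)}_{12}(A)&=\frac{\Tr(A)^3+2\Tr(A^3)-3\Tr(A^2)\Tr(A)}{6}-\frac{\Tr(A)^2-\Tr(A^2)}{2}-2.
\end{align*}

\begin{Thm}[Mayther; see \S\ref{sec-joyce}]\label{B}
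On a Joyce orbifold $M_\Gamma$, the functions $\mu_3,\mu_4:\mathcal G_2^{TF}(M_\Gamma)\to\R$ have the constant values:
\[
\mu_3=\frac{-1}{|\Gamma|}\sum_{(A,a)\in\Gamma}\Tr^{\mathrm{SU}(3)}_8(A),\qquad
\mu_4=\frac{-1}{|\Gamma|}\sum_{(A,a)\in\Gamma}\Tr^{\mathrm{SU}(3)}_{12}(A).
\]
\end{Thm}

In \cite{M}, the Hessians are diagonalised using Bryant's identities for the refined exterior derivatives \cite{Br}, and the indices are constructed from $\eta$-invariants of pseudodifferential operators on orbifolds. Theorem \ref{B} is then obtained from $\mathrm{SU}(3)$-decompositions of the Fourier modes and the values of Epstein $\zeta$-functions. The present proof has two steps. First, a dimension count (\S\ref{sec-count}) writes the series defining each index as an integer combination of the $\zeta$-functions of the Hodge Laplacians. Second, in odd dimensions the $\zeta$-function on $k$-forms takes the value $-b^k$ at $0$ (\S\ref{sec-betti}). Theorem \ref{B} is then the usual formula for the Betti numbers of a torus quotient. The second step uses only which powers of $t$ occur in the standard heat trace expansion. For Joyce orbifolds, this is also checked directly in Remark \ref{poisson}.

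Several ingredients have precedents. The splittings \eqref{split} are eigenspace versions of the descriptions of the Hessians in \cite{H1} and \cite[\S\S4--5]{M}; see also \cite{Gr} and, for nearly parallel structures, \cite{SF}. Here they are derived by counting. The closest antecedent of the first identity in \eqref{zeta} is the work of de Boer, de Medeiros, El-Showk and Sinkovics \cite{dB}, who express the one-loop partition function of $\mathcal H_3$ through determinants of Laplacians. Taking alternating sums over Laplace eigenspaces is a classical device, used for example by Ray and Singer \cite{RaS}. The parity argument in \S\ref{sec-betti} is classical on manifolds, and appears for functions on orbifolds in Richardson and Stanhope \cite{RiS}. To my knowledge, the formulae in Theorem \ref{A} are new.

\section{Preliminaries}

Fix a torsion-free $\G$-structure on $M$. To treat both functionals together, let $p\in\{3,4\}$ and write $\sigma_3=\phi$ and $\sigma_4=\psi$. Forms and vector fields on an orbifold are invariant forms and vector fields in its charts, so local identities carry over from manifolds unchanged.

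\subsection{Hodge theory and type decomposition}\label{sec-types}

The Hodge Laplacian $\Delta$ on $\Omega^k=\Omega^k(M)$ has discrete spectrum and an $L^2$-orthonormal basis of smooth eigenforms, and its kernel has dimension $b^k$ (see \cite{Ba} and \cite[\S2.2]{GG}). There are pointwise orthogonal splittings:
\[
\Omega^2=\Omega^2_7\oplus\Omega^2_{14},\qquad \Omega^p=\Omega^p_1\oplus\Omega^p_7\oplus\Omega^p_{27},\qquad \Omega^4_q=*\Omega^3_q,
\]
with projections $\pi_q$. The summands of types 1 and 7 are parametrised bijectively by functions $f$ and vector fields $X$ (equivalently, 1-forms $X^\flat$):
\[
\Omega^p_1=\{f\sigma_p\},\qquad \Omega^{p-1}_7=\{X\hk\sigma_p\},\qquad \Omega^4_7=\{X^\flat\wedge\phi\}.
\]
Since the structure is torsion-free, the metric is Ricci-flat, and $\Delta$ commutes with the projections $\pi_q$ and with these parametrisations \cite[\S\S3.5, 10.1]{J}.

\subsection{The Hessians and their spectral Morse indices}

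The linearisation of the map $\sigma\mapsto *_\sigma\sigma$ at $\sigma_p$ is $*I_p$, where:
\[
I_p=\tfrac{7-p}{p}\,\pi_1+\pi_7-\pi_{27}.
\]
For $p=3$ this is \cite[Prop.\ 10.3.5]{J}, and the map for $p=4$ is the inverse of that for $p=3$. The first variation of $\mathcal H_p$ is $\frac1p\int_M\dot\sigma\wedge*_\sigma\sigma$ \cite{H1,H2}. Its Hessian at $\sigma_p$ is therefore:
\[
(\dd\alpha,\dd\beta)\longmapsto\tfrac1p\langle\alpha,P_p\beta\rangle_{L^2},\qquad\text{where }P_p=\dd^*I_p\dd:\Omega^{p-1}\to\Omega^{p-1}.
\]
The operator $P_p$ is symmetric, commutes with $\Delta$ and vanishes on harmonic forms.

\begin{Lem}\label{diffeo}
Let $X$ be a vector field and let $\xi=\dd(X\hk\sigma_p)$. Then $\dd^*I_p\xi=0$. Moreover, if $\xi=0$, then $\Delta X^\flat=0$.
\end{Lem}

\begin{proof}
Since $\sigma_p$ is closed, $\xi=\mathcal L_X\sigma_p$. The map $\sigma\mapsto*_\sigma\sigma$ commutes with pullback by the flow of $X$, so $*I_p\xi=\mathcal L_X(*\sigma_p)$. This form is closed, which is the first claim. If $\xi=0$, then the flow preserves $\sigma_p$ and hence the metric. Bochner's identity for Killing fields then gives $\Delta X^\flat=2\operatorname{Ric}(X,\cdot)=0$.
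\end{proof}

Thus $P_p$ vanishes on $\Omega^{p-1}_7$. By symmetry, its image lies in:
\[
S_p=\{\alpha\in\dd^*\Omega^p\mid\pi_7\alpha=0\},
\]
which is the slice to the diffeomorphism orbits used in \cite{M}. The Hessian operators denoted there by $\mathcal E(\phi)$ and $\mathcal F(\psi)$ are $P_3|_{S_3}$ and $P_4|_{S_4}$. Every eigenform of $P_p$ with non-zero eigenvalue lies in the image of $P_p$, hence in $S_p$. The restriction to the slice can therefore be omitted from the definition of the indices.

\begin{Defn}[{\cite[\S\S3--5]{M}}]\label{def}
Let $\mu_{\sigma_p}(s)=\sum|\kappa|^{-s}$, where $\kappa$ runs over the negative eigenvalues of $P_p$ with multiplicity. The spectral Morse index $\mu_p(\sigma_p)$ is the value at $s=0$ of the meromorphic continuation of this series.
\end{Defn}

That the series converges for $\re s>\frac72$, and has a continuation to $\mathbb C$ which is regular at $0$, is part of Theorem \ref{A} and is proved below. Restoring the factor $\frac1p$ would multiply the series by $p^s$ and leave the index unchanged.

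\section{Multiplicities of the negative eigenvalues of $P_3$ and $P_4$}\label{sec-count}

This section computes the spectrum of $P_p$ from that of $\Delta$. Fix $\lambda>0$ and write:
\[
E^k=\ker(\Delta-\lambda)\cap\Omega^k,\qquad e_k=\dim E^k,\qquad E^k_q=E^k\cap\Omega^k_q.
\]
By \S\ref{sec-types}, $\dim E^p_1=e_0$ and $\dim E^p_7=e_1$.

\begin{Prop}\label{count}
Every eigenvalue of $P_p$ on $E^{p-1}$ is $0$, $\lambda$ or $-\lambda$. The multiplicity of $-\lambda$ is $e_2-2e_1+e_0$ for $p=3$, and $e_3-e_2-2e_0$ for $p=4$.
\end{Prop}

\begin{proof}
Let $B^p=\dd E^{p-1}\subset E^p$. On closed forms in $E^k$ one has $\dd\dd^*=\lambda$, so the sequence $0\to E^0\to E^1\to\cdots$ defined by $\dd$ is exact. Hence:
\begin{equation}\label{dimB}
\dim B^3=e_2-e_1+e_0,\qquad \dim B^4=e_3-e_2+e_1-e_0.
\end{equation}
On $E^{p-1}$, the operator $P_p$ is the composite of $\dd:E^{p-1}\to B^p$ and $\dd^*I_p:B^p\to E^{p-1}$. It therefore has the same non-zero eigenvalues, with the same multiplicities, as the reverse composite $Q_p=\dd\dd^*I_p:B^p\to B^p$. There are three evident families of eigenvectors of $Q_p$:
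\begin{itemize}
\item $Z^p=\{\dd(X\hk\sigma_p)\mid X^\flat\in E^1\}$. By Lemma \ref{diffeo}, $Q_p=0$ on $Z^p$ and $\dim Z^p=e_1$.
\item $N^p=B^p\cap\Omega^p_{27}$. Here $I_p=-1$, so $Q_p=-\lambda$.
\item $W=\{\dd(f\phi)=\dd f\wedge\phi\mid f\in E^0\}\subset B^4\cap\Omega^4_7$. Here $I_4=1$, so $Q_4=\lambda$. Also $\dim W=e_0$, since $\dd$ is injective on $E^0$.
\end{itemize}

Now $N^p$ is the kernel of the map:
\[
\pi_1+\pi_7:B^p\longrightarrow E^p_1\oplus E^p_7,
\]
whose target has dimension $e_0+e_1$. So $N^4$ has codimension at most $e_0+e_1$ in $B^4$. For $p=3$, the image is orthogonal to the $e_0$-dimensional subspace $*W\subset E^3_7$, because the forms in $*W$ are coclosed and those in $B^3$ are exact. So $N^3$ has codimension at most $e_1$ in $B^3$. Eigenvectors with distinct eigenvalues are independent, and so these bounds force:
\begin{equation}\label{split}
B^3=Z^3\oplus N^3,\qquad B^4=Z^4\oplus W\oplus N^4.
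\end{equation}
Thus $Q_p$ has no other eigenvalues, $\dim N^3=\dim B^3-e_1$ and $\dim N^4=\dim B^4-e_1-e_0$. Substituting \eqref{dimB} completes the proof.
\end{proof}

Let $\zeta_k(s)=\sum_{\lambda>0}e_k(\lambda)\lambda^{-s}$ be the $\zeta$-function of $\Delta$ on $k$-forms. The harmonic forms and the spaces $E^{p-1}$ together span a dense subspace of $L^2$, so Proposition \ref{count} accounts for every negative eigenvalue of $P_p$. Summing over $\lambda$ gives, wherever the $\zeta_k$ converge absolutely:
\begin{equation}\label{zeta}
\mu_\phi(s)=\zeta_2(s)-2\zeta_1(s)+\zeta_0(s),\qquad \mu_\psi(s)=\zeta_3(s)-\zeta_2(s)-2\zeta_0(s).
\end{equation}

\section{$\mu_3$ and $\mu_4$ in terms of Betti numbers}\label{sec-betti}

It remains to evaluate $\zeta_k$ at $0$. Write $\Theta_k(t)=\Tr(e^{-t\Delta}|_{\Omega^k})$. The heat trace expansion on orbifolds, with its terms grouped by the dimension of the contributing stratum, reads as follows.

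\begin{Thm}[{\cite[Thm.\ 4.8]{DG} for $k=0$; \cite[Thm.\ 3.15]{GG} for $k\geq1$}]\label{heat}
On a closed Riemannian $n$-orbifold, there are constants $a_{k,r,j}$ such that:
\[
\Theta_k(t)\sim\sum_r t^{-r/2}\sum_{j\geq0}a_{k,r,j}\,t^j\qquad(t\to0^+).
\]
Here $r$ runs over the numbers $\dim\ker(A-\Id)$, where $A\in\mathrm O(n)$ is an element (possibly the identity) of the isotropy group of some point.
\end{Thm}

Since $M$ is oriented, each such $A$ lies in $\mathrm{SO}(7)$, and so its fixed subspace has odd dimension. Hence, for some constants $c_j$ depending on $k$:
\begin{equation}\label{odd}
\Theta_k(t)\sim\sum_{j\geq0}c_j\,t^{j-7/2}\qquad(t\to0^+).
\end{equation}

\begin{Lem}\label{zero}
The series $\zeta_k(s)$ converges absolutely for $\re s>\frac72$ and continues meromorphically to $\mathbb C$. It is regular at $0$, with $\zeta_k(0)=-b^k$.
\end{Lem}

\begin{proof}
The function $\Theta_k(t)-b^k=\sum_{\lambda>0}e_k(\lambda)e^{-\lambda t}$ is $O(t^{-7/2})$ as $t\to0$ and decays exponentially as $t\to\infty$. Its terms are non-negative, so termwise integration gives both the convergence and the first equality below for $\re s>\frac72$, where $\mathbf\Gamma$ is Euler's function. For any $m\geq4$, inserting the first $m$ terms of \eqref{odd} on $(0,1)$ gives the second:
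\[
\mathbf\Gamma(s)\zeta_k(s)=\int_0^\infty t^{s-1}\bigl(\Theta_k(t)-b^k\bigr)\,\dd t=-\frac{b^k}{s}+\sum_{j<m}\frac{c_j}{s+j-\frac72}+h_m(s),
\]
with $h_m$ holomorphic for $\re s>\frac72-m$. Only the first term on the right is singular at $0$. Since $1/\mathbf\Gamma(s)=s+O(s^2)$ is entire, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{zeta} and Lemma \ref{zero}, both $\mu_\phi$ and $\mu_\psi$ converge for $\re s>\frac72$, continue meromorphically to $\mathbb C$ and are regular at $0$. Their values there are $-b^2+2b^1-b^0$ and $-b^3+b^2+2b^0$ respectively, and $b^0=1$.
\end{proof}

\begin{Rk}
In \cite{M}, the index is also written as $\frac12(\zeta_D(0)-\eta_D(0))$ for $D=\pi_{\mathrm{harm}}+\Delta+2P_p$. Here $\pi_{\mathrm{harm}}$ is the projection onto harmonic forms, and $\zeta_D(s)=\sum|\kappa|^{-s}$ and $\eta_D(s)=\sum\operatorname{sign}(\kappa)|\kappa|^{-s}$ are sums over the eigenvalues of $D$. This description also follows from \eqref{split}. Indeed, $D=\Id$ on harmonic forms, while on $E^{p-1}$ the eigenvalues $0,\lambda,-\lambda$ of $P_p$ become the eigenvalues $\lambda,3\lambda,-\lambda$ of $D$. Thus $\frac12(\zeta_D-\eta_D)=\mu_{\sigma_p}$. Moreover, $\zeta_D$ and $\eta_D$ are linear combinations of the $\zeta_k(s)$ and $3^{-s}\zeta_0(s)$, so each is regular at $0$.
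\end{Rk}

\section{Computing $\mu_3$ and $\mu_4$ on Joyce orbifolds}\label{sec-joyce}

\begin{proof}[Proof of Theorem \ref{B}]
The de Rham cohomology of $M_\Gamma$ is the $\Gamma$-invariant part of $H^k_{\mathrm{dR}}(\T^7)=\Lambda^k(\R^7)^*$, on which $(A,a)$ acts as pullback by $A$. Taking the trace of the averaging projection gives:
\[
b^k(M_\Gamma)=\frac1{|\Gamma|}\sum_{(A,a)\in\Gamma}\Tr(\Lambda^kA).
\]
Now $\Tr(\Lambda^kA)$ is the $k$th elementary symmetric function of the eigenvalues of $A$. By Newton's identities:
\[
\Tr^{\mathrm{SU}(3)}_8(A)=\Tr(\Lambda^2A)-2\Tr(A)+1,\qquad \Tr^{\mathrm{SU}(3)}_{12}(A)=\Tr(\Lambda^3A)-\Tr(\Lambda^2A)-2.
\]
The averages of these over $\Gamma$ are $b^2-2b^1+1$ and $b^3-b^2-2$. By Theorem \ref{A}, they equal $-\mu_3$ and $-\mu_4$ for every torsion-free $\G$-structure on $M_\Gamma$.
\end{proof}

\begin{Rk}\label{poisson}
On $M_\Gamma$, the expansion \eqref{odd} is elementary, so Theorem \ref{B} need not rely on Theorem \ref{heat}. The metric lifts to a Ricci-flat metric on $\T^7$, which by Bochner's theorem is isometric to a flat torus. In Euclidean coordinates on this torus, each $\gamma\in\Gamma$ has the form $x\mapsto Ax+a$ with $A\in\mathrm{SO}(7)$, and $\Theta_k(t)$ is the average over $\Gamma$ of the traces of $\gamma^*e^{-t\Delta}$ on $k$-forms.

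Let $L$ be the part of the dual lattice of the torus fixed by $A$. Its rank $r=\dim\ker(A-\Id)$ is odd. Taking the trace in the Fourier basis (as in \cite{MR}) and applying Poisson summation gives:
\[
\Tr(\gamma^*e^{-t\Delta})=\Tr(\Lambda^kA)\sum_{l\in L}e^{2\pi i\langle l,a\rangle-4\pi^2|l|^2t}
=\frac{\Tr(\Lambda^kA)}{\operatorname{covol}(L)\,(4\pi t)^{r/2}}\sum_{v\in L^*}e^{-|v-a'|^2/4t},
\]
where $L^*$ is the dual of $L$ in its span and $a'$ is the orthogonal projection of $a$ to that span. As $t\to0$, this is a constant multiple of $t^{-r/2}$ plus an exponentially small error, which proves \eqref{odd}.
\end{Rk}

\section{Values of $\mu_3$ and $\mu_4$ on examples}

\begin{Ex}[Torus quotients]
Let $\Gamma$ be a subgroup of order $n\in\{1,2,4,8\}$ of Joyce's group $(\Z/2)^3$ from \cite{J1}. Each non-trivial linear part has eigenvalues $1,1,1,-1,-1,-1,-1$, and hence traces $-1,-3,3$ on $\Lambda^1,\Lambda^2,\Lambda^3$. Therefore:
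\[
(b^1,b^2,b^3)=\Bigl(\frac8n-1,\ \frac{24}n-3,\ \frac{32}n+3\Bigr),\qquad (\mu_3,\mu_4)=\Bigl(-\frac8n,\ -\frac8n-4\Bigr).
\]
This recovers the four pairs $(-8,-12)$, $(-4,-8)$, $(-2,-6)$ and $(-1,-5)$ found in \cite[\S8]{M}.
\end{Ex}

\begin{Ex}[A Joyce manifold]
The resolution of the quotient with $n=8$ constructed in \cite{J1} has $(b^1,b^2,b^3)=(0,12,43)$, and so $(\mu_3,\mu_4)=(-13,-29)$. Thus resolving the singularities changes both invariants.
\end{Ex}

\begin{Rk}
Mayther proposed $\mu_3$ and $\mu_4$ as potentially computable invariants of Joyce manifolds. Theorem \ref{A} computes them on all such manifolds, and also shows how much they can detect. On a closed manifold with holonomy $\G$ one has $b^1=0$, so $(\mu_3,\mu_4)$ carries exactly the same information as $(b^2,b^3)$. In contrast to the $\overline\nu$-invariant of Crowley, Goette and Nordstr\"om \cite{CGN}, they never separate two torsion-free $\G$-structures on the same manifold.
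\end{Rk}

\begin{thebibliography}{99}

\bibitem{Ba} Baily Jr., W.L., `The decomposition theorem for $V$-manifolds', \emph{Am. J. Math.} \textbf{78} (1956), 862--888.

\bibitem{dB} de Boer, J., de Medeiros, P., El-Showk, S. and Sinkovics, A., `$\G$ Hitchin functionals at one loop', arXiv:0706.3119 (2007).

\bibitem{Br} Bryant, R.L., `Some remarks on $\G$-structures', in \emph{Proceedings of the G\"okova Geometry-Topology Conference 2005} (International Press, 2006), 75--109.

\bibitem{CGN} Crowley, D., Goette, S. and Nordstr\"om, J., `An analytic invariant of $\G$ manifolds', arXiv:1505.02734 (2015).

\bibitem{DG} Dryden, E.B., Gordon, C.S., Greenwald, S.J. and Webb, D.L., `Asymptotic expansion of the heat kernel for orbifolds', \emph{Michigan Math. J.} \textbf{56} (2008), 205--238; erratum, \textbf{66} (2017).

\bibitem{GG} Gittins, K., Gordon, C., Khalile, M., Membrillo Solis, I., Sandoval, M. and Stanhope, E., `Do the Hodge spectra distinguish orbifolds from manifolds? Part 1', \emph{Michigan Math. J.} \textbf{74} (2024); arXiv:2106.07882.

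\bibitem{Gr} Grigorian, S., `Short-time behaviour of a modified Laplacian coflow of $\G$-structures', \emph{Adv. Math.} \textbf{248} (2013), 378--415.

\bibitem{H1} Hitchin, N.J., `The geometry of three-forms in six and seven dimensions', arXiv:math/0010054 (2000).

\bibitem{H2} Hitchin, N.J., `Stable forms and special metrics', in \emph{Global Differential Geometry: The Mathematical Legacy of Alfred Gray}, Contemp. Math. \textbf{288} (American Mathematical Society, 2001), 70--89.

\bibitem{J1} Joyce, D.D., `Compact Riemannian 7-manifolds with holonomy $\G$. I', \emph{J. Differ. Geom.} \textbf{43} (1996), 291--328.

\bibitem{J} Joyce, D.D., \emph{Compact Manifolds with Special Holonomy} (Oxford University Press, 2000).

\bibitem{M} Mayther, L.H., `Spectral invariants of Joyce orbifolds', arXiv:2308.16178 (2023).

\bibitem{MR} Miatello, R.J. and Rossetti, J.P., `Flat manifolds isospectral on $p$-forms', \emph{J. Geom. Anal.} \textbf{11} (2001), 649--667.

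\bibitem{RaS} Ray, D.B. and Singer, I.M., `$R$-torsion and the Laplacian on Riemannian manifolds', \emph{Adv. Math.} \textbf{7} (1971), 145--210.

\bibitem{RiS} Richardson, S. and Stanhope, E., `You can hear the local orientability of an orbifold', arXiv:1910.03224 (2019).

\bibitem{SF} Sol\'e-Farr\'e, E., `Stability of nearly K\"ahler and nearly parallel $\G$-manifolds', arXiv:2410.21103 (2024).

\end{thebibliography}
\end{document}
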